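\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\title{Short Proofs of Bernshteyn's Theorems on Baire Measurable Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\Ball}{\mathbf{Ball}}
\newcommand{\Pat}{\mathbf{Pat}}
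\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Ner}{\mathbf{Ner}}
\newcommand{\Sh}{\mathbf{Sh}_0}
\newcommand{\BM}{\mathbf{Sh}_{\mathrm{BM}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bernshteyn proved two theorems about the subshifts for which a continuous action of a countably infinite group has a Baire measurable coloring. For a free action that is not generically smooth, these subshifts form a complete analytic set. For the shift action, they are characterized by the join property and, equivalently, by locality. We give short proofs of both theorems in full generality. A Baire measurable coloring is replaced by the record of which translates of countably many open sets intersect; this makes analyticity and locality almost immediate. Completeness comes from a direct encoding of trees, and colorings of the shift are built by a single induction over finitely supported points. Neither Hurewicz's theorem nor the Keane--Weiss isomorphism theorem is needed.
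\end{abstract}

\maketitle

\section{Introduction}

\noindent A coloring problem that is trivial on a countable group can become unsolvable when one asks for a definable solution on all the orbits of an action at once. The integers can be colored alternately with two colors, but no Baire measurable function does this along the generic orbit of the shift on $2^\Z$. Indeed, up to a meager set, each color class would be invariant under the square of the shift, hence meager or comeager, while the shift itself would exchange the two classes. Obstructions of this kind are the subject of \emph{descriptive combinatorics}, which goes back to Kechris, Solecki, and Todorcevic~\cite{KST99}.

Bernshteyn~\cite{Ber21} asked which coloring problems have Baire measurable solutions on a given action, and he gave two answers. The first is that, for a free action, the solvable problems form a complete analytic set, except in a degenerate case. The second is that, for the shift action, solvability is a combinatorial matter: there must be a family of legal finite colorings whose members can be combined whenever they are far enough apart. Berlow, Bernshteyn, Lyons, and Weilacher~\cite{BBLW25} later used the second result to show that locally checkable problems solvable by finitary factors of i.i.d.\ processes have Baire measurable solutions on the shift.

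The purpose of this note is to give simpler proofs of both results, which are stated below as Theorems~\ref{theo:complete} and~\ref{theo:combi}. There are three ingredients.
\begin{itemize}
\item[--] A Baire measurable coloring is described by the basic open sets on which it is generically constant. The intersections of their translates define a subshift, and for the shift action this subshift is automatically local.
\item[--] Ill-foundedness of a tree is expressed by one explicit subshift, whose colors are finite sequences and must form a chain.
\item[--] The orbit of a finitely supported point of the shift converges to a constant point. It therefore visits any closed set omitting that point only finitely often, which is what allows the join property to be applied directly.
\end{itemize}
We compare the proofs with the original ones, and list the ideas we borrow, in~\S\ref{subsec:earlier}.

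\subsection*{Basic notation and terminology}

We write $\N = \{0, 1, \ldots\}$. Functions are treated as sets of ordered pairs, so $\phi \subseteq \psi$ means that $\psi$ extends $\phi$. All Polish spaces on which a group acts are assumed nonempty, and bases consist of nonempty open sets. A set is \emph{Baire measurable} if it differs from an open set by a meager set, and a function is Baire measurable if preimages of Borel sets are. A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map.

A \emph{tree} is a subset of $\N^{<\N}$ closed under initial segments. Trees form a closed subspace of $2^{\N^{<\N}}$. A tree is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. The length of $s \in \N^{<\N}$ is denoted by $|s|$.

Besides the Baire category theorem, we use only the following textbook facts.
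\begin{itemize}
\item[--] $G_\delta$ subsets of Polish spaces are Polish \cite[3.11]{Kec95}, and every Polish space has a Borel injection into $\R$ \cite[15.6]{Kec95}.
\item[--] A Baire measurable set that is nonmeager in an open set $U$ is comeager in some nonempty open subset of $U$ \cite[8.26]{Kec95}.
\item[--] A Baire measurable map between Polish spaces has a continuous restriction to some dense $G_\delta$ set \cite[8.38]{Kec95}.
\item[--] The set of ill-founded trees is complete analytic \cite[27.1]{Kec95}.
\end{itemize}

\section{Main definitions and statements of results}

\subsection{Subshifts and colorings of actions}

The definitions in this section are those of~\cite{Ber21}. Fix a countably infinite group $\G$ with identity $\one$, and a right-invariant metric $\dist$ on $\G$ whose closed balls $\Ball(\gamma, r)$ are finite. The distance between two sets is the infimum of the distances between their points, with $\inf \varnothing = \infty$. For a space $Y$, the \emph{shift action} $\sigma_Y \colon \G \acts Y^\G$ is given by $(\gamma \cdot x)(\delta) \defeq x(\delta\gamma)$. The same formula defines an action on partial functions, with $\dom(\gamma \cdot \phi) = \dom(\phi)\gamma^{-1}$.

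A \emph{subshift} is a closed invariant subset of $\N^\G$, possibly empty, and $\Sh$ is the set of all subshifts. A \emph{pattern} is a map from a finite subset of $\G$ to $\N$, and $\Pat$ is the countable set of all patterns. For a subshift $\Omega$, let $\Fin(\Omega)$ be the set of patterns that extend to an element of $\Omega$.

\begin{defn}
Let $\alpha \colon \G \acts X$ be a continuous action on a Polish space. For $f \colon X \to \N$, define $\pi_f \colon X \to \N^\G$ by $\pi_f(x)(\gamma) \defeq f(\gamma \cdot x)$. We call $f$ a \emph{Baire measurable $\Omega$-coloring} of $\alpha$ if $f$ is Baire measurable and $\pi_f(x) \in \Omega$ for comeager many $x$. The set of subshifts $\Omega$ for which such a coloring exists is denoted by $\BM(\alpha)$.
\end{defn}

\subsection{The completeness theorem}

We topologize $\Sh$ by the injection $\Omega \mapsto \Fin(\Omega) \in 2^{\Pat}$. This topology is Polish (see Section~\ref{sec:ideals}), and its Borel sets are those of the Effros Borel structure. An action on $X$ is \emph{generically smooth} if its orbits are exactly the nonempty fibers of some Baire measurable map $X \to \R$.

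\begin{theo}[{Bernshteyn \cite[Theorem~2.3]{Ber21}}]\label{theo:complete}
Let $\alpha$ be a free continuous action of $\G$ on a nonempty Polish space. If $\alpha$ is generically smooth, then $\BM(\alpha)$ consists of all nonempty subshifts. Otherwise, $\BM(\alpha)$ is a complete analytic subset of $\Sh$.
\end{theo}

The proof is given in Section~\ref{sec:complete}.

\subsection{The characterization for shift actions}

A \emph{$\G$-ideal} is an invariant set $\I \subseteq \Pat$ closed under restrictions. For example, $\Fin(\Omega)$ is a $\G$-ideal.

\begin{defn}
Given an invariant function $R \colon \I \to [0, \infty)$, call $\phi, \psi \in \I$ \emph{$R$-separated} if
\[
\dist(\dom(\phi), \dom(\psi)) > R(\phi) + R(\psi).
\]
The $\G$-ideal $\I$ has the \emph{join property} if, for some such $R$, the union of any finitely many pairwise $R$-separated members of $\I$ lies in $\I$. The empty union is included, so $\varnothing \in \I$.
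\end{defn}

\begin{defn}
Let $\phi[\gamma, t]$ denote the restriction of $\phi$ to $\dom(\phi) \cap \Ball(\gamma, t)$. A $\G$-ideal $\I$ is \emph{local} if there is $r \colon \N \to [0, \infty)$ such that, for every pattern $\phi$,
\begin{equation}\label{eq:local}
\phi[\gamma, r(\phi(\gamma))] \in \I \text{ for all } \gamma \in \dom(\phi) \quad \Longrightarrow \quad \phi \in \I.
\end{equation}
\end{defn}

The converse of~\eqref{eq:local} holds in every $\G$-ideal. A subshift $\Omega$ is said to be local, or to have the join property, when $\Fin(\Omega)$ does. We write $\Omega \succcurlyeq \Omega'$ if there is $\rho \colon \N \to \N$ with $\rho \circ \omega \in \Omega$ for all $\omega \in \Omega'$.

\begin{theo}[{Bernshteyn \cite[Theorem~2.10]{Ber21}}]\label{theo:combi}
Let $Y$ be a Polish space with at least two points. For a subshift $\Omega$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
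\item\label{item:BM} $\Omega \in \BM(\sigma_Y)$;
\item\label{item:join} $\Omega$ contains a subshift with the join property;
\item\label{item:local} $\Omega \succcurlyeq \Omega'$ for some local subshift $\Omega'$.
\end{enumerate}
\end{theo}

The proof is given in Section~\ref{sec:combi}.

\subsection{Comparison with earlier work}\label{subsec:earlier}

The only earlier proofs we know of are those in~\cite{Ber21}. There, analyticity is deduced from a standard Borel structure on the space of Baire measurable functions. Completeness is obtained by constructing a compact family of subshifts, taking unions over its compact subfamilies, and applying a theorem of Hurewicz about the hyperspace of compact sets. We replace the first step by Lemma~\ref{lemma:code} and the second by Lemma~\ref{lemma:tree}. The space of Baire measurable functions, which is interesting in itself, is not constructed here.

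Theorem~\ref{theo:combi} is proved in~\cite{Ber21} in the order \ref{item:BM}~$\Rightarrow$~\ref{item:join}~$\Rightarrow$~\ref{item:local}~$\Rightarrow$~\ref{item:BM}. The second implication requires a multiscale decomposition of patterns. The third runs a coloring procedure on $(2^\G)^\N$, and the Keane--Weiss theorem \cite[Theorem~2]{Wei00} is used to pass between alphabets. We go around the cycle in the opposite direction. Two of the implications then take a few lines each, the remaining one is a single induction, and all three work for every $Y$.

No result of~\cite{Ber21} is assumed, but we reuse several of its ideas: the correspondence between subshifts and extendable ideals (Section~3 there), a color used exactly once as a witness of smoothness (Lemma~4.8), the doubling argument that forces infinitely many colors (Lemma~4.10), the independence of distant coordinates (Lemma~5.1), colors that carry their own radius (Lemma~5.2), and the density of finitely supported points (Lemma~5.3). Our Lemma~\ref{lemma:join} adapts the remark following Definition~2.8 there.

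Describing a Baire measurable function by open sets is standard. The sparse sets in Lemma~\ref{lemma:tree} are an easy special case of a lemma of Marks and Unger \cite[Lemma~3.1]{MU16}, which is also used in~\cite{Ber21}. Trees are encoded into coloring problems, for a different purpose, in~\cite{Ber20}. Finally, the nested-or-separated families in Lemma~\ref{lemma:color} are a variant of \emph{toast}; see Conley and Miller~\cite{CM16}, Gao, Jackson, Krohne, and Seward~\cite{GJKS15}, and Brandt et al.~\cite{BCG22}. In our setting the required separation depends on the colors, so the pieces and their colorings are chosen together.

\section{$\G$-ideals from families of open sets}\label{sec:ideals}

\noindent A $\G$-ideal $\I$ is \emph{extendable} if for all $\phi \in \I$ and $\gamma \notin \dom(\phi)$, some member of $\I$ extends $\phi$ to $\dom(\phi) \cup \{\gamma\}$. Let $\Col(\I)$ be the subshift of all $\omega \in \N^\G$ whose finite restrictions lie in $\I$. For a subshift $\Omega$, the ideal $\Fin(\Omega)$ is extendable, and $\Col(\Fin(\Omega)) = \Omega$ because $\Omega$ is closed. If $\I$ is extendable, then $\Fin(\Col(\I)) = \I$, as one sees by extending a pattern one point at a time along an enumeration of $\G$. Thus $\Fin$ identifies $\Sh$ with the set of extendable $\G$-ideals. That set is $G_\delta$ in $2^{\Pat}$, so $\Sh$ is Polish.

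Now let $\alpha \colon \G \acts X$ be a continuous action on a Polish space, and let $V = (V_n)_{n \in \N}$ be a sequence of open sets with dense union. For a pattern $\phi$, put
\[
V_\phi \defeq \{x \in X : \gamma \cdot x \in V_{\phi(\gamma)} \text{ for all } \gamma \in \dom(\phi)\},
\]
and define the \emph{nerve} of $V$ by
\[
\Ner(V) \defeq \{\phi \in \Pat : V_\phi \neq \varnothing\}.
\]
The nerve is closed under restrictions, and it is invariant because $V_{\gamma \cdot \phi} = \gamma \cdot V_\phi$. It is extendable because a nonempty open set $V_\phi$ meets the dense set $\gamma^{-1} \cdot \bigcup_n V_n$ for every $\gamma$.

\begin{lemma}\label{lemma:code}
A subshift $\Omega$ belongs to $\BM(\alpha)$ if and only if there are a sequence $V$ of open sets with dense union and a map $\rho \colon \N \to \N$ such that
\begin{equation}\label{eq:code}
\rho \circ \phi \in \Fin(\Omega) \quad \text{for all } \phi \in \Ner(V).
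\end{equation}
The sets $V_n$ may be taken from any prescribed countable basis of $X$.
\end{lemma}
\begin{proof}
Let $f$ be a Baire measurable $\Omega$-coloring. List as $V_0, V_1, \ldots$, with repetitions allowed, the basic sets on which $f$ is constant off a meager set, and let $\rho(n)$ be the constant value on $V_n$. In each nonempty open set some fiber of $f$ is nonmeager, hence comeager in a basic subset. So $\bigcup_n V_n$ is dense. If $\phi \in \Ner(V)$, then a generic point $x$ of the nonempty open set $V_\phi$ satisfies $\rho \circ \phi \subseteq \pi_f(x) \in \Omega$. This proves~\eqref{eq:code}.

Conversely, given $V$ and $\rho$, set $f(x) \defeq \rho(n)$ for the least $n$ with $x \in V_n$, and $f(x) \defeq 0$ if there is no such $n$. Then $f$ is Borel. For comeager many $x$, the whole orbit of $x$ lies in $\bigcup_n V_n$. For these $x$, each finite restriction of $\pi_f(x)$ has the form $\rho \circ \phi$ with $x \in V_\phi$, so $\pi_f(x) \in \Omega$ by~\eqref{eq:code}.
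\end{proof}

\section{Proof of Theorem~\ref{theo:complete}}\label{sec:complete}

\noindent In this section $\alpha \colon \G \acts X$ is a free continuous action on a Polish space.

\subsection{The upper bound}

\begin{lemma}\label{lemma:analytic}
The set $\BM(\alpha)$ is analytic.
\end{lemma}
\begin{proof}
Give a countable basis $\mathcal{B}$ of $X$ the discrete topology, and consider triples $(\Omega, V, \rho)$ in the Polish space $\Sh \times \mathcal{B}^\N \times \N^\N$. Density of $\bigcup_n V_n$ is a $G_\delta$ condition, since it says that each $U \in \mathcal{B}$ meets some $V_n$. For each pattern $\phi$, the condition ``$V_\phi = \varnothing$ or $\rho \circ \phi \in \Fin(\Omega)$'' is clopen. By Lemma~\ref{lemma:code}, $\BM(\alpha)$ is therefore the projection of a $G_\delta$ set.
\end{proof}

\subsection{Smooth actions}

The next lemma is standard; we prove it for the reader's convenience.

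\begin{lemma}\label{lemma:smooth}
The following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\alpha$ is generically smooth;
\item there are Baire measurable sets $A_0, A_1, \ldots$ such that, for comeager many $x$, the orbit of $x$ meets some $A_n$ in exactly one point;
\item some Baire measurable set $A$ meets every orbit in exactly one point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)~$\Rightarrow$~(b). A map witnessing (a) is continuous on a dense $G_\delta$ set $X'$, which we make invariant by intersecting its translates. Every orbit in $X'$ is then closed in $X'$. Being a countable Polish space, it has an isolated point. So we may let $(A_n)$ enumerate a basis of $X$.

(b)~$\Rightarrow$~(c). The union of the orbits that meet $A_n$ exactly once is the Baire measurable set $Z_n \defeq \bigcup_\gamma (\gamma \cdot A_n \setminus \bigcup_{\delta \neq \gamma} \delta \cdot A_n)$. Take the union of the sets $(A_n \cap Z_n) \setminus \bigcup_{m < n} Z_m$, and add one point from each orbit outside $\bigcup_n Z_n$. The added points form a meager set.

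(c)~$\Rightarrow$~(a). The map $\gamma \cdot a \mapsto a$, for $\gamma \in \G$ and $a \in A$, is Baire measurable. Compose it with a Borel injection $X \to \R$.
\end{proof}

\subsection{Subshifts from trees}

\begin{lemma}\label{lemma:tree}
There is a continuous map $T \mapsto \Omega_T$ from trees to subshifts, independent of $\alpha$, such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item if $T$ is ill-founded, then $\Omega_T \in \BM(\alpha)$;
\item if $T$ is well-founded, then every $\omega \in \Omega_T$ uses some color exactly once.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F_0 \defeq \{\one\}$ and $F_{n+1} \defeq F_n \cup F_n g_n$, where $g_n \notin F_n^{-1}F_n$, so that the union is disjoint. Let $d_n \defeq \diam(F_{n+1})$. Identify the set of colors with $\N^{<\N}$ by a fixed bijection. Let $\I_T$ consist of the patterns $\phi$ such that, for all distinct $\gamma, \delta \in \dom(\phi)$:
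\begin{enumerate}[label=\normalfont(T\arabic*)]
\item\label{item:chain} one of $\phi(\gamma)$, $\phi(\delta)$ is an initial segment of the other;
\item\label{item:sparse} if $\phi(\gamma) = \phi(\delta) = s$, then $s \in T$ and $\dist(\gamma, \delta) > d_{|s|}$.
\end{enumerate}
This $\G$-ideal is extendable, since a new point can be colored by any sequence that properly extends all the colors in use. So $\Omega_T \defeq \Col(\I_T)$ satisfies $\Fin(\Omega_T) = \I_T$. Whether $\phi \in \I_T$ depends only on which of the finitely many values of $\phi$ lie in $T$. Hence $T \mapsto \Omega_T$ is continuous.

(a) Let $b$ be an infinite branch of $T$, and let $(x_n)$ be a dense sequence in $X$. By freeness and continuity, $x_n$ has an open neighborhood $V_n$ with $\gamma \cdot V_n \cap V_n = \varnothing$ whenever $0 < \dist(\one, \gamma) \leq d_n$. Let $\rho(n)$ be the initial segment of $b$ of length $n$. If $\phi \in \Ner(V)$ takes the value $n$ at distinct points $\gamma$ and $\delta$, then $\delta\gamma^{-1} \cdot V_n$ meets $V_n$, so $\dist(\gamma, \delta) > d_n$. Thus $\rho \circ \phi \in \I_T$, and Lemma~\ref{lemma:code} applies.

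(b) Let $\omega \in \Omega_T$. We show by induction that every right translate of $F_n$ contains a point whose color has length at least $n$. This is trivial for $n = 0$. If it holds for $n$, then a right translate of $F_{n+1}$ contains two distinct points with colors of length at least $n$. These points are at distance at most $d_n$, so their colors differ by~\ref{item:sparse}. By~\ref{item:chain}, one of the two colors has length at least $n+1$, which completes the induction.

The colors used by $\omega$ thus form an infinite chain. As $T$ is well-founded, one of them lies outside $T$, and by~\ref{item:sparse} it is used exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:complete}]
The empty subshift is not in $\BM(\alpha)$, since $X \neq \varnothing$. Suppose that $\alpha$ is generically smooth, and take $A$ as in Lemma~\ref{lemma:smooth}(c). Given a subshift $\Omega$ and $\omega \in \Omega$, define $f(\gamma \cdot a) \defeq \omega(\gamma)$ for $\gamma \in \G$ and $a \in A$. Then $f$ is Baire measurable and $\pi_f(\gamma \cdot a) = \gamma \cdot \omega \in \Omega$, so $\Omega \in \BM(\alpha)$.

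Suppose now that $\alpha$ is not generically smooth. If $T$ is well-founded and $f$ is a Baire measurable $\Omega_T$-coloring, then by Lemma~\ref{lemma:tree}(b) the fibers of $f$ satisfy Lemma~\ref{lemma:smooth}(b), a contradiction. Together with Lemma~\ref{lemma:tree}(a), this gives
\[
T \text{ is ill-founded} \quad \Longleftrightarrow \quad \Omega_T \in \BM(\alpha).
\]
Hence the set $\BM(\alpha)$, which is analytic by Lemma~\ref{lemma:analytic}, is complete analytic.
\end{proof}

\section{Proof of Theorem~\ref{theo:combi}}\label{sec:combi}

\noindent Each subsection below treats one implication in the cycle \ref{item:BM}~$\Rightarrow$~\ref{item:local}~$\Rightarrow$~\ref{item:join}~$\Rightarrow$~\ref{item:BM}.

\subsection{Local subshifts from Baire measurable colorings}

\begin{lemma}\label{lemma:local}
If $\Omega \in \BM(\sigma_Y)$, then $\Omega \succcurlyeq \Omega'$ for some local subshift $\Omega'$.
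\end{lemma}
\begin{proof}
The space $Y^\G$ has a countable basis of \emph{boxes}, that is, products of open sets with all but finitely many factors equal to $Y$. Apply Lemma~\ref{lemma:code} with this basis to get $V$ and $\rho$, and let $\Omega' \defeq \Col(\Ner(V))$. Then $\Fin(\Omega') = \Ner(V)$, and $\Omega \succcurlyeq \Omega'$ by~\eqref{eq:code}. It remains to show that $\Ner(V)$ is local.

Choose $s(n) \in \N$ so that $V_n$ constrains only coordinates in $\Ball(\one, s(n))$. The box $\gamma^{-1} \cdot V_n$ then constrains only coordinates in $\Ball(\gamma, s(n))$. We verify the contrapositive of~\eqref{eq:local} for $r \defeq 2s$. Let $\phi \notin \Ner(V)$, so that the boxes $\gamma^{-1} \cdot V_{\phi(\gamma)}$, $\gamma \in \dom(\phi)$, have empty intersection. Their factors at some one coordinate $\epsilon$ must have empty intersection. Therefore the restriction of $\phi$ to
\[
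D \defeq \{\gamma \in \dom(\phi) : \dist(\gamma, \epsilon) \leq s(\phi(\gamma))\}
\]
is already outside $\Ner(V)$; in particular, $D \neq \varnothing$. Pick $\gamma \in D$ maximizing $s(\phi(\gamma))$. By the triangle inequality, $D \subseteq \Ball(\gamma, r(\phi(\gamma)))$, and so $\phi[\gamma, r(\phi(\gamma))] \notin \Ner(V)$.
\end{proof}

\subsection{The join property from locality}

\begin{lemma}\label{lemma:join}
If $\Omega \succcurlyeq \Omega'$ and $\Omega'$ is local, then $\Omega$ contains a subshift with the join property.
\end{lemma}
\begin{proof}
Let $\rho$ witness $\Omega \succcurlyeq \Omega'$, and let $r$ witness the locality of $\I \defeq \Fin(\Omega')$. The set $\J \defeq \{\rho \circ \psi : \psi \in \I\}$ is an extendable $\G$-ideal contained in $\Fin(\Omega)$. Thus $\Col(\J) \subseteq \Omega$, and it suffices to prove that $\J$ has the join property.

For $\phi \in \J$, let $R(\phi)$ be the least natural number for which there is $\psi \in \I$ with $\rho \circ \psi = \phi$ and $r \circ \psi \leq R(\phi)$ on $\dom(\psi)$. The function $R$ is invariant. Given pairwise $R$-separated $\phi_1, \ldots, \phi_k \in \J$, choose such a $\psi_i$ for each $\phi_i$, and let $\psi \defeq \bigcup_i \psi_i$. For $\gamma \in \dom(\psi_i)$, the ball $\Ball(\gamma, r(\psi(\gamma)))$ misses the domains of all $\psi_j$ with $j \neq i$, so $\psi[\gamma, r(\psi(\gamma))] \subseteq \psi_i \in \I$. By~\eqref{eq:local}, $\psi \in \I$. Hence $\bigcup_i \phi_i = \rho \circ \psi \in \J$.
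\end{proof}

\subsection{Baire measurable colorings from the join property}

Let $z$ be a fixed point of a continuous action $\G \acts X$. A point $x$ is \emph{homoclinic} to $z$ if each neighborhood of $z$ contains $\gamma \cdot x$ for all but finitely many $\gamma$. A point is \emph{free} if its stabilizer is trivial.

\begin{lemma}\label{lemma:dense}
If $z \in Y^\G$ is constant, then the free points homoclinic to $z$ are dense in $Y^\G$.
\end{lemma}
\begin{proof}
The \emph{support} of a point is the set of coordinates where it differs from $z$. Points with finite support are homoclinic to $z$. Every nonempty box contains a point whose support $S$ is finite and has at least two elements. Modify this point at a coordinate $\delta$ that the box does not constrain and that satisfies $\dist(\delta, S) > \diam(S)$. In the new support $S \cup \{\delta\}$, only $\delta$ is at distance greater than $\diam(S)$ from all the other elements. If $\gamma$ stabilizes the new point, then right multiplication by $\gamma$ permutes $S \cup \{\delta\}$ isometrically. So $\delta\gamma = \delta$, that is, $\gamma = \one$.
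\end{proof}

\begin{lemma}\label{lemma:color}
Let $\alpha \colon \G \acts X$ be a continuous action on a Polish space, with a fixed point $z$ such that the free points homoclinic to $z$ are dense. Then every subshift $\Omega$ with the join property belongs to $\BM(\alpha)$.
\end{lemma}
\begin{proof}
Let $R$ witness the join property of $\I \defeq \Fin(\Omega)$. Say that two members of $\I$ \emph{clash} if neither contains the other and they are not $R$-separated. This relation is invariant under $\G$, and patterns that do not clash agree wherever both are defined.

Choose free points $x_0, x_1, \ldots$ homoclinic to $z$ so that every tail of the sequence is dense. We recursively choose patterns $\phi_n \in \I$ with $\dom(\phi_n) \supseteq \Ball(\one, n)$, and closed neighborhoods $C_n$ of $x_n$ with $z \notin C_n$, maintaining the following condition:
\begin{equation}\label{eq:noclash}
\text{for each } x \in X, \text{ no two members of } \ \Phi_n(x) \defeq \{\gamma^{-1} \cdot \phi_m : m < n, \ \gamma \cdot x \in C_m\} \ \text{ clash.}
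\end{equation}
This is vacuous for $n = 0$. Assume that it holds for $n$.

\emph{Choice of $\phi_n$.} The closed set $\bigcup_{m < n} C_m$ omits $z$ and $x_n$ is homoclinic to $z$, so $\Phi_n(x_n)$ is finite. By~\eqref{eq:noclash}, its maximal members under inclusion are pairwise $R$-separated. Their union, which equals $\bigcup \Phi_n(x_n)$, therefore lies in $\I$. Extend it to a pattern $\phi_n \in \I$ whose domain contains $\Ball(\one, n)$.

\emph{Choice of $C_n$.} Call a pair $(m, \gamma)$ with $m \leq n$ \emph{bad} if $\gamma^{-1} \cdot \phi_m$ clashes with $\phi_n$. There are only finitely many bad pairs, because $R$ is invariant and balls are finite. Let $(m, \gamma)$ be bad.
\begin{itemize}
\item[--] If $m < n$, then $\gamma \cdot x_n \notin C_m$, since otherwise $\gamma^{-1} \cdot \phi_m \subseteq \phi_n$ by the choice of $\phi_n$.
\item[--] If $m = n$, then $\gamma \neq \one$, so $\gamma \cdot x_n \neq x_n$.
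\end{itemize}
Also $x_n \neq z$, since $x_n$ is free. By continuity, a small enough closed neighborhood $C_n$ of $x_n$ omits $z$ and satisfies
\begin{equation}\label{eq:bad}
\gamma \cdot C_n \cap C_m = \varnothing \quad \text{for every bad pair } (m, \gamma).
\end{equation}

To check~\eqref{eq:noclash} for $n+1$, we need only compare $\delta^{-1} \cdot \phi_n$ with $\epsilon^{-1} \cdot \phi_m$, where $m \leq n$, $\delta \cdot x \in C_n$, and $\epsilon \cdot x \in C_m$. If they clashed, then $(m, \epsilon\delta^{-1})$ would be bad. But $\epsilon \cdot x \in \epsilon\delta^{-1} \cdot C_n \cap C_m$, contrary to~\eqref{eq:bad}. This completes the recursion.

By~\eqref{eq:noclash}, the union $\pi(x)$ of all the patterns in $\bigcup_n \Phi_n(x)$ is a partial function from $\G$ to $\N$, and by construction $\pi(\gamma \cdot x) = \gamma \cdot \pi(x)$. Let $f(x) \defeq \pi(x)(\one)$ if this is defined, and $f(x) \defeq 0$ otherwise. Each set $\{x : \pi(x)(\one) = c\}$ is a countable union of translates of the sets $C_m$, so $f$ is Borel.

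For every $k$, the set $\bigcup_{n \geq k} C_n$ has dense interior. Hence comeager many $x$ lie in infinitely many $C_n$. For such $x$, we have $\phi_n \subseteq \pi(x)$ for infinitely many $n$. It follows that $\pi(x)$ is total and that each of its finite restrictions is contained in some $\phi_n \in \I$. Therefore $\pi_f(x) = \pi(x) \in \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:combi}]
Lemma~\ref{lemma:local} gives \ref{item:BM}~$\Rightarrow$~\ref{item:local}, and Lemma~\ref{lemma:join} gives \ref{item:local}~$\Rightarrow$~\ref{item:join}. If $\Omega' \subseteq \Omega$ has the join property, then Lemmas~\ref{lemma:dense} and~\ref{lemma:color} provide a Baire measurable $\Omega'$-coloring of $\sigma_Y$. It is also an $\Omega$-coloring, so \ref{item:join}~$\Rightarrow$~\ref{item:BM}.
\end{proof}

\begin{remk}
Conditions \ref{item:join} and \ref{item:local} do not mention $Y$. So the independence of $\BM(\sigma_Y)$ from $Y$, which \cite{Ber21} takes from the Keane--Weiss theorem, is here a consequence of the proof.
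\end{remk}

\end{document}
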